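# Minimax Regret and Communication Cost for Parametric Families of Quantum Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Universal codes for $n$ uses of an unknown quantum channel are studied. For a smooth $K$-parameter family whose Kraus span has constant dimension, we show that the minimax regret is $\frac{K+m}{2}\log n+O(1)$, where $m$ is the number of Hamiltonians that are linearly independent modulo the Kraus span. The upper bound holds for all strategies, including adaptive and causally indefinite ones, and a single parallel probe attains it. The same expression gives the communication cost of the family at every error threshold. Yang, Chiribella and Hayashi had determined the leading term of this cost for families whose Choi operator has constant support. Further, we evaluate the regret up to $o(1)$ for families of states, which gives a quantum version of Rissanen's formula, and for families in which every direction is Heisenberg limited.

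## I. Introduction

We consider universal coding for a parametric family of quantum channels. A channel $\mathcal N_\theta$ with unknown $\theta\in\Theta\subset\mathbb R^K$ is used $n$ times, and the experiment leaves a state $\omega_\theta$. A code is a state $\sigma$ which does not depend on $\theta$. Its regret is the largest excess code length, over all $\theta$, measurements and outcomes, caused by using $\sigma$ in place of $\omega_\theta$. Let $R_n$ be the minimax regret in the most informative experiment. Logarithms are natural.

For a regular family of probability distributions with Fisher information $J(\theta)$, the minimax code is the normalized maximum likelihood [1], and Rissanen [2] showed that
$$R_n=\frac K2\log\frac n{2\pi}+\log\int_\Theta\sqrt{\det J(\theta)}\,d\theta+o(1).\tag{1}$$
The average version of the quantum problem was studied for the family of all states in [3], [4]. To our knowledge, no counterpart of (1) has been available for general families of states or channels.

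For channels even the leading term is in question, because some parameters can be estimated with error $1/n$ rather than $1/\sqrt n$. Yang, Chiribella and Hayashi [5] met this issue when they asked how large a message must be to let a server execute $\mathcal N_\theta^{\otimes n}$ with error $\varepsilon$. They proved that the coefficient of $\log n$ is at least $(1-\varepsilon)K\beta/2$ if $\theta$ can be estimated with mean squared error $O(n^{-\beta})$. They gave a matching protocol, with $\beta=1$, when the support of the Choi operator does not depend on $\theta$. This leaves the cost of a general family undetermined. The mean squared error is governed by the worst direction, so their lower bound does not count the two kinds of directions separately.

For one parameter, the error $1/n$ is attainable locally exactly when the Hamiltonian lies outside the Kraus span [6]–[8]. A multiparameter criterion for Markovian noise is in [9]. Let $m$ be the rank of the Hamiltonians modulo this span. Our first result is
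$$R_n=\frac{K+m}{2}\log n+O(1).\tag{2}$$
The communication cost of [5] and the largest Holevo information about $\theta$ obey the same formula.

One might try to deduce (2) by treating the parameters one by one. However, both the Kraus span and the two kinds of directions move with $\theta$. Moreover, the error-correcting probes of [8], [9] must be tuned to $\theta$, while the problem of [5] allows only parallel uses.

For the upper bound, we quantize $\Theta$ by a metric with two scales and attach to each cell a code lying outside the model. In classical coding, grids adapted to the Fisher information are treated in [10], and [11] combines such a grid with a local enlargement of the model. Our enlargement consists of the Fourier components of a purified output, which we control by extending the dilation to complex parameters. For the lower bound, we use a purified de Finetti state, as in the postselection technique [12]. One integration by parts shows that this probe resolves the whole family at both scales.

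We also find the constant term in two cases. For families of states, (1) holds with $\sqrt{\det J}$ replaced by a determinant version of the Holevo bound. When every direction is Heisenberg limited, the density is the largest volume of a section of a joint numerical range.

Related bounds on mutual information are known for one parameter [13], [14], where [14] also uses Fourier components, and for group-covariant unitary models [15]. The regret coincides with the maximal quantum leakage, whose many-copy behavior for finite families is studied in [16].

## II. Strategies and Minimax Regret

In this section we fix the setting and prepare two lemmas. All lemmas are proved in Section V.

Let $A,B,E$ be finite-dimensional spaces and $d=\dim A$. Let $\Theta\subset\mathbb R^K$ be compact and convex with nonempty interior. Let $V_\theta:A\to B\otimes E$ be an isometry which is $C^\infty$ in $\theta$ on a neighborhood of $\Theta$, and put
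$$\mathcal N_\theta(\rho)=\operatorname{Tr}_EV_\theta\rho V_\theta^\dagger .$$
We write $[\xi]=|\xi\rangle\langle\xi|$ and $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. The symbols $c,C$ denote positive constants which depend only on the family unless stated otherwise.

A *strategy* $T$ with $n$ uses is given by an operator $\Omega\ge0$ on $(A\otimes B)^{\otimes n}\otimes O$, where $O$ is a finite-dimensional output space. For maps with Choi operators $J_1,\dots,J_n$, its output is
$$\operatorname{Tr}_{(AB)^n}\big(\Omega\,(J_1^T\otimes\dots\otimes J_n^T\otimes I)\big).$$
We require this to have trace one whenever the maps are channels. This covers parallel and adaptive strategies [17] and indefinite causal order [18]. We write $T(\mathcal N)$ for the output when all the maps equal $\mathcal N$.

Purify $\Omega$ and contract the resulting vector with $W^{\otimes n}$, for any linear $W:A\to B\otimes E$. This gives a vector $\Psi(W)$ which purifies $T(\operatorname{Tr}_EW\cdot W^\dagger)$. It is a homogeneous polynomial of degree $n$ in the entries of $W$, and
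$$\|\Psi(W)\|\le\|W\|^n.\tag{3}$$
Indeed, if $\|W\|\le1$, then $\operatorname{Tr}_EW\cdot W^\dagger$ becomes a channel when a suitable completely positive map is added to it. Also, $\Psi(UW)=U^{\otimes n}\Psi(W)$ for every operator $U$ on $E$.

For a family of positive operators, define
$$S(\omega_\theta:\theta\in Q)=\inf\{\operatorname{Tr}\sigma:\ \sigma\ge\omega_\theta\ \text{ for all }\theta\in Q\}.$$
For states, $\log S$ is the minimax regret, also called the max-relative entropy radius [19]. For commuting states, $S$ is Shtarkov's sum. We put
$$R_n=\sup_T\log S\big(T(\mathcal N_\theta):\theta\in\Theta\big),$$
and we let $R_n^\parallel$ be the supremum over parallel strategies.

The quantity $S$ is subadditive in $Q$ and does not increase under channels. For every measurement $\{\Pi_i\}$ and points $\theta_i\in Q$,
$$\sum_i\operatorname{Tr}\Pi_i\omega_{\theta_i}\le S(\omega_\theta:\theta\in Q).\tag{4}$$

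We use the following result of Barnum and Knill [20]: *for $N$ equiprobable states $\omega_i$, some measurement identifies $i$ with error probability at most $N^{-1}\sum_{i\ne j}F(\omega_i,\omega_j)$.*

For a function $\xi$ with values in a Hilbert space, let $\nu_Q(\xi)=S([\xi(u)]:u\in Q)^{1/2}$.

**Lemma 1.** *The functional $\nu_Q$ is a seminorm and is invariant under isometries. Let $Q\subset\mathbb R^K$ be a cube in the interior of a cube $Q'$.*

*(a) We have $\nu_Q(\xi)\le C\|\xi\|_{C^{K+1}(Q')}$, where $C$ depends only on the two cubes, up to a common translation.*

*(b) Suppose that $\xi_n$ and $\xi$ have uniformly bounded $C^{K+1}(Q')$ norms, and that $\langle\xi_n(u)|\xi_n(u')\rangle\to\langle\xi(u)|\xi(u')\rangle$ on $Q'\times Q'$. Then $\nu_Q(\xi_n)\to\nu_Q(\xi)$.*

**Lemma 2.** *Let $W(z)$, $z\in\mathbb R^K$, be a smooth family of isometries. Suppose that at $z_0$*
$$\|\partial_jW\|\le\frac{C_0}{\sqrt n},\qquad\|W^\dagger\partial_jW\|\le\frac{C_0}n,\qquad\|\partial^\alpha W\|\le\frac{C_0}n\quad(2\le|\alpha|\le K+1).$$
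*Then, for every strategy with $n$ uses, the derivatives of $\Psi(W(z))$ at $z_0$ of order at most $K+1$ are bounded by a constant depending only on $C_0$ and $K$.*

## III. Construction of Codes for General Families

### A. Assumptions and Quantization

Define the Kraus span and the Hamiltonian in direction $\Delta\in\mathbb R^K$ by
$$\mathcal K_\theta=\{V_\theta^\dagger(I\otimes h)V_\theta:\ h=h^\dagger\},\qquad H_\theta(\Delta)=iV_\theta^\dagger\partial_\Delta V_\theta .$$
The following two assumptions are in force throughout.

**Assumption 1.** The map $\theta\mapsto\mathcal N_\theta$ is injective on $\Theta$, and its differential is injective at every point of $\Theta$.

**Assumption 2.** The dimension of $\mathcal K_\theta$ is constant on a neighborhood of $\Theta$.

By compactness, Assumption 1 gives $\|\mathcal N_\theta-\mathcal N_{\theta'}\|_\diamond\ge c|\theta-\theta'|$. Assumption 2 holds, for example, for states, for unitary channels and for channels of full Choi rank.

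Let $M_\theta\Delta$ be the Hilbert–Schmidt projection of $H_\theta(\Delta)$ onto $\mathcal K_\theta^\perp$. The linear map $M_\theta$ is smooth in $\theta$ by Assumption 2. Put
$$m=\max_{\theta\in\Theta}\operatorname{rank}M_\theta,\qquad q=\frac{K+m}2 .$$
The rank need not be constant. We quantize $\Theta$ using
$$|\Delta|_\theta^2=\Delta^TG_\theta\Delta=n|\Delta|^2+n^2\|M_\theta\Delta\|_2^2,\qquad d_n(\theta,\theta')=\max\{|\theta-\theta'|_\theta,\ |\theta-\theta'|_{\theta'}\}.$$

**Lemma 3.** *(a) For $0<\eta\le1$, there are at most $C\eta^{-K}n^q$ points of $\Theta$ such that every $\theta\in\Theta$ has $d_n<\eta$ to one of them.*

*(b) For $t\ge1$, there are $N\ge ct^{-K}n^q$ points of $\Theta$ with pairwise $d_n\ge t$, such that for every $s\ge t$ each of them has at most $Cs^K$ others with $d_n\le s$.*

Next we define the probe. Fix a smooth probability density $\pi$ on the Hermitian operators of trace one on $A$, supported in $\{\rho\ge I/2d\}$. For $d=1$ it is a point mass. The probe for $\ell$ parallel uses is a purification of
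$$\tau_\ell=\int\rho^{\otimes\ell}\pi(\rho)\,d\rho .$$
It does not depend on the family.

**Lemma 4.** *The outputs of this probe under $\mathcal N_\theta^{\otimes\ell}$ and $\mathcal N_{\theta'}^{\otimes\ell}$ have fidelity at most $C\,d_\ell(\theta,\theta')^{-1/2}$ for all distinct $\theta,\theta'\in\Theta$.*

### B. Regret Bounds

**Theorem 1.** *Under Assumptions 1 and 2,*
$$R_n=\frac{K+m}2\log n+O(1),\qquad R_n^\parallel=\frac{K+m}2\log n+O(1).$$

*Proof. Part I (upper bound).* Fix $\theta_0\in\Theta$. Let $\Delta_j$ be the columns of $G_{\theta_0}^{-1/2}$, so that $|\Delta_j|\le n^{-1/2}$ and $\|M_{\theta_0}\Delta_j\|_2\le1/n$. By Assumption 2, there are Hermitian $h_j$ on $E$ with
$$V_{\theta_0}^\dagger h_jV_{\theta_0}=H_{\theta_0}(\Delta_j)-M_{\theta_0}\Delta_j,\qquad\|h_j\|\le Cn^{-1/2}.$$
For large $n$ and $z\in[-2,2]^K$, put
$$W(z)=e^{i\sum_jz_jh_j}\,V_{\theta_0+\sum_jz_j\Delta_j}.$$
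This is a dilation of the channel with parameter $\theta_0+\sum_jz_j\Delta_j$, and $\|\partial^\alpha W\|\le Cn^{-|\alpha|/2}$ for $|\alpha|\le K+1$.

At $z=0$ we have $W^\dagger\partial_jW=-iM_{\theta_0}\Delta_j=O(1/n)$. The derivatives of $W^\dagger\partial_jW$ are also $O(1/n)$, so this estimate holds on the whole cube. Lemma 2 gives, uniformly in $\theta_0$ and in the strategy,
$$\|\Psi(W(\cdot))\|_{C^{K+1}([-2,2]^K)}\le C.\tag{5}$$
By Lemma 1(a), the outputs on the cell $\{|\theta-\theta_0|_{\theta_0}<1\}$ have $S\le C$. By Lemma 3(a), $Cn^q$ such cells cover $\Theta$. Hence $e^{R_n}\le Cn^q$.

*Part II (lower bound).* Split the uses into $2K+2$ blocks of length $\ell=\lfloor n/(2K+2)\rfloor$, and use the probe of Lemma 4 in each block. Fidelity is multiplicative and $d_\ell\ge c\,d_n$. The outputs therefore satisfy
$$F(\omega_\theta,\omega_{\theta'})\le C\,d_n(\theta,\theta')^{-K-1}.$$
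Take the points $\theta_1,\dots,\theta_N$ of Lemma 3(b). Summing over dyadic shells gives, for each $i$,
$$\sum_{j\ne i}F(\omega_{\theta_i},\omega_{\theta_j})\le C\sum_{k\ge0}(2^{k+1}t)^K(2^kt)^{-K-1}\le\frac Ct.\tag{6}$$
By the Barnum–Knill bound, these points can be identified with average error at most $C/t$. For a large constant $t$, (4) gives $\exp R_n^\parallel\ge N/2\ge cn^q$. ∎

### C. Communication Cost and Redundancy

We recall the two tasks of [5]. In *remote simulation*, the server applies a fixed encoder, sends a system of dimension $d_{\rm in}$ to the client and keeps a memory. The client applies a channel $\mathcal B_\theta$ and returns a system of dimension $d_{\rm out}$. The server then applies a fixed decoder. The overall channel must be within $\varepsilon$ of $\mathcal N_\theta^{\otimes n}$ in diamond norm for all $\theta\in\Theta$. The cost is $\log(d_{\rm in}d_{\rm out})$. *Channel communication* is the case $d_{\rm in}=1$, in which the client sends a program state.

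**Corollary 1.** *For each fixed $\varepsilon\in(0,2)$, the minimum cost of both tasks is $\frac{K+m}2\log n+O(1)$, where the remainder depends on $\varepsilon$. A classical message attains this cost.*

*Proof.* The client sends the index of a nearby point $\theta_0$ from Lemma 3(a), and the server executes $\mathcal N_{\theta_0}^{\otimes n}$. Applying (5) to all parallel strategies shows that the error is at most $C\eta$. Take $\eta=c\varepsilon$.

Conversely, the Choi operator of $\mathcal B_\theta$ is at most $d_{\rm in}I$. This is $d_{\rm in}d_{\rm out}$ times the Choi operator of the completely depolarizing channel. Hence, on any fixed probe, the outputs of the simulation have $S\le d_{\rm in}d_{\rm out}$. Use the probe and the measurement of Part II. The average success probability is at least $1-C/t-\varepsilon/2$, so (4) gives
$$d_{\rm in}d_{\rm out}\ge N(1-C/t-\varepsilon/2).$$
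Choose $t$ large, depending on $\varepsilon$. ∎

**Corollary 2.** *The Holevo information between $\theta$ and the output, maximized over priors and strategies, is $\frac{K+m}2\log n+O(1)$. The same holds for parallel strategies.*

*Proof.* Relative entropy is at most max-relative entropy, so the Holevo information $\chi$ is at most $R_n$. For the lower bound we use the cutoff argument of [21]. Let $\bar\omega$ and $X$ be the averages of $\omega_{\theta_i}$ and $\sqrt{\omega_{\theta_i}}$ over the points of Part II. The inequality $D(\omega\|\bar\omega)\ge-2\log\operatorname{Tr}\sqrt\omega\sqrt{\bar\omega}$, followed by the Jensen and Cauchy–Schwarz inequalities, gives
$$\chi\ge-2\log\operatorname{Tr}X\sqrt{\bar\omega}\ge-\log\operatorname{Tr}X^2\ge\log N-\log(1+C/t).$$
The last step uses $\operatorname{Tr}\sqrt\omega\sqrt{\omega'}\le F(\omega,\omega')$ and (6). ∎

## IV. Extension to the Constant Term

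To find the constant, we replace the unit cells by large cells and evaluate $S$ on them exactly.

Both upper bounds use the following tiling argument. Let $a_n\to\infty$, and let $f>0$ be continuous on $\Theta$. Suppose that for every $\theta_0\in\Theta$ and $\epsilon>0$ there is a parallelepiped $P$ such that
$$\limsup_nS\big(T_n(\mathcal N_\theta):\theta\in\theta_n+P/a_n\big)\le(1+\epsilon)f(\theta_0)\operatorname{vol}P\tag{7}$$
for all sequences $\theta_n\to\theta_0$ and all strategies $T_n$. Then
$$\limsup_na_n^{-K}e^{R_n}\le\int_\Theta f\,d\theta.\tag{8}$$
Indeed, for large $n$ the bound (7), with $2\epsilon$ in place of $\epsilon$, holds uniformly over strategies and over base points in some neighborhood of $\theta_0$. Shrink this neighborhood so that $f(\theta_0)\le(1+\epsilon)f$ on it. Finitely many such neighborhoods cover $\Theta$. Cover $\Theta$ by the cubes of a fine grid, each inside one neighborhood, and tile each cube by translates of $P/a_n$. Subadditivity gives (8) as the mesh and $\epsilon$ tend to zero.

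### A. Families of States

Let $d=1$. Then $V_\theta$ is a unit vector $\psi_\theta$, the channel prepares $\rho_\theta=\operatorname{Tr}_E[\psi_\theta]$, and
$$R_n=\log S(\rho_\theta^{\otimes n}:\theta\in\Theta).$$
We assume that the rank is constant and the purification is minimal.

**Assumption 3.** For all $\theta\in\Theta$, $\operatorname{rank}\rho_\theta=\dim E$.

Define
$$v(\theta)=\max\Big\{\big|\det(\operatorname{Tr}Y_j\partial_k\rho_\theta)_{jk}\big|:\ Y_j=Y_j^\dagger,\ \operatorname{Tr}\rho_\theta Y_j=0,\ (\operatorname{Tr}\rho_\theta Y_jY_k)_{jk}\le I\Big\}.\tag{9}$$
Equivalently, $v^{-2}$ is the least determinant of a real symmetric matrix which dominates $(\operatorname{Tr}\rho_\theta X_jX_k)_{jk}$ for some locally unbiased observables $X_j$. It is thus a Holevo bound for the determinant criterion; compare [22].

**Theorem 2.** *For a family of states satisfying Assumptions 1 and 3,*
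$$R_n=\frac K2\log\frac n{2\pi}+\log\int_\Theta v(\theta)\,d\theta+o(1).$$

*Remark.* If the symmetric logarithmic derivatives $L_j$ satisfy $\operatorname{Tr}\rho_\theta[L_j,L_k]=0$, then orthonormalizing them gives a maximizer in (9). In that case $v^2$ is the determinant of the quantum Fisher information. This covers $K=1$, and it recovers (1) for commuting states.

We need two lemmas. The first selects a purification. A related connection between Holevo bounds and purifications is given in [23].

**Lemma 5.** *The function $v$ is positive and continuous. Fix $\theta_0\in\Theta$, and let $D=(\operatorname{Tr}Y_j\partial_k\rho_{\theta_0})_{jk}$ for a maximizer in (9). There are Hermitian $h_j$ on $E$ and a real antisymmetric matrix $\Lambda$ with $I+i\Lambda\ge0$ such that the vectors*
$$\zeta_j=2\Big(\sum_k(D^{-1})_{kj}\,\partial_k\psi_{\theta_0}+ih_j\psi_{\theta_0}\Big)$$
*are orthogonal to $\psi_{\theta_0}$ and have Gram matrix $(I+i\Lambda)^2$.*

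**Lemma 6.** *For such $\Lambda$, define $\alpha_u\in L^2(\mathbb R^K)$ by*
$$\alpha_u(x)=(2\pi)^{-K/4}\exp\big(-\tfrac14|x-u|^2+\tfrac i2x^T\Lambda u\big).$$
*Then $\nu_{[0,\lambda]^K}(\alpha)^2\le(1+o(1))(2\pi)^{-K/2}\lambda^K$ as $\lambda\to\infty$.*

*Proof of Theorem 2. Part I (upper bound).* Fix $\theta_0$, take $D,h_j,\Lambda$ from Lemma 5, and let $\theta_n\to\theta_0$. Let $W_n(u)$ be the vector
$$e^{i\sum_ju_jh_j/\sqrt n}\,\psi_{\theta_n+D^{-1}u/\sqrt n},$$
multiplied by the phase which makes its inner product with $\psi_{\theta_n}$ positive. Then $\partial_jW_n(0)\perp\psi_{\theta_n}$ and $2\sqrt n\,\partial_jW_n(0)\to\zeta_j$. Lemma 2 applies on any fixed cube, so $\xi_n(u)=W_n(u)^{\otimes n}$ has bounded $C^{K+1}$ norm there.

With $Z=(I+i\Lambda)^2=I+\Lambda^T\Lambda+2i\Lambda$, Taylor expansion gives
$$\langle W_n(u)|W_n(u')\rangle=1-\frac{u^TZu+u'^TZu'-2u^TZu'}{8n}+o(1/n).$$
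Hence
$$\langle\xi_n(u)|\xi_n(u')\rangle\to\exp\Big(-\frac{|u-u'|^2+|\Lambda(u-u')|^2}8+\frac i2u^T\Lambda u'\Big).$$
A Gaussian integral shows that this limit equals $\langle\alpha_u|\alpha_{u'}\rangle$.

Lemmas 1(b) and 6 now give (7) with $a_n=\sqrt n$, $f=(2\pi)^{-K/2}v$ and $P=D^{-1}[0,\lambda]^K$ for large $\lambda$. Here we used $\operatorname{vol}P=\lambda^K/v(\theta_0)$. The upper bound follows from (8).

*Part II (lower bound).* We measure collective observables together with an ancilla, as is usual in attaining the Holevo bound [24]. Fix $\theta_0$ and a maximizer $(Y_j)$. Choose $r_j\in\mathbb C^K$ with Gram matrix $I-(\operatorname{Tr}\rho_{\theta_0}Y_jY_k)_{jk}$. Attach to each copy an ancilla $\mathbb C|0\rangle\oplus\mathbb C^K$ in the state $|0\rangle$, and put
$$\hat Y_j=Y_j+|r_j\rangle\langle0|+|0\rangle\langle r_j|.$$
Let $\mu(\theta)$ be the mean vector of these observables and $\Sigma(\theta)$ their complex covariance matrix. Then $\Sigma(\theta_0)=I$ and $|\det\mu'(\theta_0)|=v(\theta_0)$.

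Let $\hat Y_j^{(n)}$ be $n^{-1/2}$ times the sum of $\hat Y_j$ over the copies. For $\eta>0$, let $g^2$ be the $N(0,\eta^2)$ density, with $g>0$, and define
$$\Pi(y)=B(y)^\dagger B(y),\qquad B(y)=g(\hat Y_K^{(n)}-y_K)\cdots g(\hat Y_1^{(n)}-y_1).$$
Integrating over $y_K,\dots,y_1$ in turn shows that $\int\Pi(y)\,dy=I$.

Let $p_n(\theta)$ be the outcome density under $\theta$ at the point $y=\sqrt n\,\mu(\theta)$. If $\mu$ is injective on a box $Q$, the integral form of (4) gives
$$S(\rho_\theta^{\otimes n}:\theta\in Q)\ge n^{K/2}\int_Qp_n(\theta)\,|\det\mu'(\theta)|\,d\theta.\tag{10}$$

Write $g(x)=\int\hat g(t)e^{itx}dt$ and $(j_1,\dots,j_{2K})=(1,\dots,K,K,\dots,1)$. Then
$$p_n(\theta)=\int\Big\langle\prod_{a=1}^{2K}e^{it_a(\hat Y_{j_a}-\mu_{j_a})/\sqrt n}\Big\rangle_\theta^{\,n}\ \prod_a\hat g(t_a)\,dt,$$
where the bracket is a one-copy expectation. Its $n$th power has modulus at most one and converges to
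$$\exp\Big(-\frac12\sum_at_a^2\Sigma_{j_aj_a}-\sum_{a<b}t_at_b\Sigma_{j_aj_b}\Big).$$
By dominated convergence, $p_n(\theta)$ has a limit $p(\theta)$ which is continuous in $\theta$. At $\theta_0$ the expression is the same as for independent standard normal variables, so $p(\theta_0)=(2\pi(1+\eta^2))^{-K/2}$.

Take $\eta$ small and apply Fatou's lemma to (10). For all boxes $Q\subset\Theta$ in some neighborhood of $\theta_0$, we obtain
$$\liminf_n\,(n/2\pi)^{-K/2}S(\rho_\theta^{\otimes n}:\theta\in Q)\ge(1-\epsilon)\int_Qv\,d\theta.\tag{11}$$

By compactness, we can choose finitely many disjoint closed boxes $Q_i\subset\Theta$ which satisfy (11) and cover all but $\epsilon$ of the volume. Tomography on $k=\lceil\sqrt n\rceil$ copies gives a measurement $\{\Pi_i\}$ which identifies the box with probability $1-o(1)$, uniformly on the boxes.

Suppose that $\sigma\ge\rho_\theta^{\otimes n}$ on $\Theta$. Tracing the first $k$ copies out of $(\Pi_i\otimes I)\sigma$ leaves an operator which dominates $(1-o(1))\rho_\theta^{\otimes(n-k)}$ on $Q_i$. The traces of these operators sum to $\operatorname{Tr}\sigma$. Adding the bounds (11) and letting $\epsilon\to0$ completes the proof. ∎

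### B. Heisenberg-Limited Families

We return to general $d$ and suppose that every direction is Heisenberg limited.

**Assumption 4.** For all $\theta\in\Theta$, $\operatorname{rank}M_\theta=K$.

Let $H_j=iV_\theta^\dagger\partial_jV_\theta$. For a state $\rho_0$ on $A$, consider the convex set
$$\big\{(\operatorname{Tr}\rho H_j)_{j\le K}:\ \rho\text{ is a state and }\rho-\rho_0\perp\mathcal K_\theta\big\}\subset\mathbb R^K.\tag{12}$$
Let $\kappa(\theta)$ be its largest volume as $\rho_0$ varies.

For unitary channels, $\kappa$ is the volume of the joint numerical range of the generators. In general, choose Hermitian $h_1,\dots,h_r$ on $E$ such that $I$ and the operators $H_{K+a}=V_\theta^\dagger h_aV_\theta$ form a basis of $\mathcal K_\theta$. By Assumption 2, the same $h_a$ work for nearby parameters. Put
$$\Gamma_\theta=\{(\operatorname{Tr}\rho H_j)_{j\le K+r}:\ \rho\text{ is a state}\}.$$
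The sets (12) are the sections of $\Gamma_\theta$ with the last $r$ coordinates fixed. The convex body $\Gamma_\theta$ has nonempty interior by Assumption 4, and it varies continuously. Nearby bodies lie between homothetic copies of it with ratios close to one. Hence $\kappa$ is positive and continuous.

**Theorem 3.** *Under Assumptions 1, 2 and 4,*
$$R_n=K\log\frac n{2\pi}+\log\int_\Theta\kappa(\theta)\,d\theta+o(1),$$
*and adaptive strategies attain this value.*

The lower bound uses an error-correcting probe of the type in [8], [9], with a continuum of codewords.

**Lemma 7.** *Let $\theta_0\in\Theta$, and let $\mathcal X$ be a set (12) at $\theta_0$ of volume $\kappa(\theta_0)$. There is a parallel experiment with $\ell$ uses and outcome $y\in\mathbb R^K$ with the following property. Under $\theta=\theta_0+\Delta\in\Theta$, the law of $y-\ell\Delta$ is within $C\sqrt\ell\,|\Delta|$ in total variation of the density*
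$$p_{\theta_0}(y)=\frac1{(2\pi)^K\kappa(\theta_0)}\Big|\int_{\mathcal X}e^{ix\cdot y}dx\Big|^2.$$
*These densities are uniformly tight, and $p_{\theta_0}(y)\ge(2\pi)^{-K}\kappa(\theta_0)(1-C|y|)$.*

*Proof of Theorem 3. Part I (upper bound).* Let $\theta_n\to\theta_0$ and fix strategies $T_n$. Evaluate $V$ and $H_1,\dots,H_{K+r}$ at $\theta_n$. For $z=(w,g)\in\mathbb R^K\times\mathbb R^r$, put
$$W(z)=e^{-i\sum_ag_ah_a/n}\,V_{\theta_n+w/n},\qquad W'(z)=V\exp\Big(-\frac in\sum_{j\le K+r}z_jH_j\Big).$$
The variable $g$ changes the dilation $W$ but not its channel.

For bounded $z$, we have $W-W'=O(1/n)$ and $W'^\dagger(W-W')=O(1/n^2)$. Thus $\|W'+t(W-W')\|^2\le1+C/n$ for complex $|t|\le\sqrt n$, with $C$ depending on the bound for $z$. By (3) and the Schwarz lemma in $t$,
$$\|\Psi(W(z))-\Psi(W'(z))\|=O(n^{-1/2}).\tag{13}$$

The function $\Psi(W'(z))$ is entire and has norm one for real $z$. Since $\|e^{X}\|\le\exp\lambda_{\max}(\frac{X+X^\dagger}2)$, (3) gives
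$$\|\Psi(W'(z))\|\le\exp\max_{\gamma\in\Gamma_{\theta_n}}\gamma\cdot\operatorname{Im}z.\tag{14}$$
By the Paley–Wiener–Schwartz theorem, its spectrum lies in $\Gamma_{\theta_n}$, with the convention that $e^{-iz\cdot\gamma}$ has frequency $\gamma$.

Fix $\eta>0$. Choose Schwartz functions $\chi(g)$ and $\phi(w)$, with spectra in balls of radius $\eta$ about the origin, such that
$$\|\chi\|_2=1,\qquad|\phi|\ge1\text{ on }P=[0,\lambda]^K,\qquad\|\phi\|_2^2\le(1+\eta)\lambda^K.$$
Such a $\phi$ exists for large $\lambda$: choose one with compact spectrum for the unit cube and dilate it.

Regard $\xi_n(w)=\chi(\cdot)\Psi(W(w,\cdot))$ and $\xi_n'(w)=\chi(\cdot)\Psi(W'(w,\cdot))$ as square-integrable functions of $g$. The vector $\xi_n(w)$ purifies $T_n(\mathcal N_{\theta_n+w/n})$. Both families have bounded $C^{K+1}$ norms on fixed cubes. For $\xi_n$ this follows from Lemma 2, because $g$ acts by a unitary. For $\xi_n'$ it follows from (14) and Cauchy's estimates. By (13) and dominated convergence, $\|\xi_n(w)-\xi_n'(w)\|\to0$. Lemma 1(b) then gives
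$$\nu_P(\xi_n-\xi_n')\to0.\tag{15}$$

Put $\Phi(w,g)=\phi(w)\chi(g)\Psi(W'(w,g))$. Let $\tilde\Phi(w,s)$ be its unitary Fourier transform in $g$, and $\hat\Phi(x,s)$ its transform in both variables. The support of $\hat\Phi$ is within $2\eta$ of $\Gamma_{\theta_n}$. For large $n$, its sections at fixed $s$ therefore have volume at most $\kappa'=(1+C\eta)\kappa(\theta_0)$, where $C$ may depend on $\theta_0$. Fourier inversion and the Cauchy–Schwarz inequality give
$$[\tilde\Phi(w,s)]\le(2\pi)^{-K}\kappa'\int[\hat\Phi(x,s)]\,dx .$$
Integrate over $s$ and use Plancherel's identity. For all $w\in P$,
$$\int|\chi(g)|^2\,[\Psi(W'(w,g))]\,dg\le(2\pi)^{-K}\kappa'\iint[\hat\Phi(x,s)]\,dx\,ds .$$
The right side does not depend on $w$, and its trace is $(2\pi)^{-K}\kappa'\|\phi\|_2^2$.

Finally, $[\xi_n]\le(1+\eta)[\xi_n']+(1+\eta^{-1})[\xi_n-\xi_n']$. Taking partial traces and using (15) proves (7) with $a_n=n$ and $f=(2\pi)^{-K}\kappa$, once $\eta$ is small. The upper bound follows from (8).

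*Part II (lower bound).* We use three stages. All estimates below are uniform in $\theta\in\Theta$.

1. Process tomography with $\lceil n^{3/4}\rceil$ uses estimates $\theta$ with error $O_P(n^{-3/8})$.
2. Apply Lemma 7 at this estimate with $\ell=\lceil n^{2/3}\rceil$. Since $\sqrt\ell\,n^{-3/8}\to0$, the estimate $\theta_0+y/\ell$ has error $O_P(n^{-2/3})$.
3. Apply Lemma 7 at the new estimate with the remaining $\ell=n-o(n)$ uses, and let $\hat\theta=\theta_0+y/\ell$. Again $\sqrt\ell\,n^{-2/3}\to0$.

The intermediate estimates are projected onto $\Theta$ and rounded to a finite $1/n$-net, which does not change these orders. By Lemma 7 and the continuity of $\kappa$, for fixed small $\eta>0$,
$$\Pr\nolimits_\theta\{\hat\theta\in\theta+[0,\eta/\ell)^K\}\ge(\eta/2\pi)^K\kappa(\theta)(1-C\eta)-o(1).$$
These events are disjoint for $\theta\in\Theta\cap(\eta/\ell)\mathbb Z^K$. Let the strategy output the index of the event that occurs, if any. Then (4) gives
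$$e^{R_n}\ge(1-C\eta-o(1))\Big(\frac n{2\pi}\Big)^K\int_\Theta\kappa\,d\theta .$$
Letting $\eta\to0$ completes the proof. ∎

## V. Proofs of the Lemmas

*Proof of Lemma 1.* The triangle inequality follows by optimizing $t>0$ in $[a+b]\le(1+t)[a]+(1+1/t)[b]$. Invariance follows by transporting $\sigma$ with the isometry or its adjoint.

Multiply $\xi$ by a smooth cutoff which equals one on $Q$ and is supported inside $Q'$. Expand the product in a Fourier series $\sum_{k\in\mathbb Z^K}e_k(u)c_k$ on $Q'$, with $|e_k|=1$. Integration by parts gives
$$\|c_k\|\le C\|\xi\|_{C^{K+1}(Q')}(1+|k|)^{-K-1}.$$
By the Cauchy–Schwarz inequality,
$$\Big[\sum_ke_k(u)c_k\Big]\le\Big(\sum_k\|c_k\|\Big)\sum_{k:\,c_k\ne0}\frac{[c_k]}{\|c_k\|}.$$
Hence $\nu_Q(\xi)\le\sum_k\|c_k\|$, which proves (a).

For (b), the same estimate shows that the terms with $|k|>k_0$ contribute $O(1/k_0)$, uniformly in $n$. The Gram matrix of the remaining finitely many coefficients converges by dominated convergence. By invariance, we may replace these coefficients with the columns of the square root of their Gram matrix. The columns converge in norm, so $\nu_Q$ of the truncated series converges. Let $k_0\to\infty$. ∎

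*Proof of Lemma 2.* Let $P(\zeta)$ be the Taylor polynomial of $W(z_0+\zeta)$ of degree $K+1$. For complex $\zeta$ with all $|\zeta_j|\le1$, write $P=W(z_0)+P_1+P_2$, where $P_1$ is the linear part. The hypotheses give
$$P_1=O(n^{-1/2}),\qquad W(z_0)^\dagger P_1=O(1/n),\qquad P_2=O(1/n).$$
Thus $\|P\|^2\le1+C/n$, and (3) gives $\|\Psi(P(\zeta))\|\le e^{C/2}$. Cauchy's estimates bound the derivatives of $\Psi(P(\zeta))$ at zero. Up to order $K+1$, they equal those of $\Psi(W(z))$ at $z_0$. ∎

*Proof of Lemma 3.* Since $M_\theta$ is Lipschitz,
$$|\Delta|_{\theta'}\le(1+C\sqrt n\,|\theta-\theta'|)\,|\Delta|_\theta.\tag{16}$$
Also $\det G_\theta\le Cn^{2q}$ on $\Theta$. The set where the rank equals $m$ is relatively open, so $\det G_\theta\ge cn^{2q}$ on some closed ball $\Theta_0\subset\Theta$.

Suppose that points $\theta_i$ have pairwise $d_n\ge\eta$, with $\eta\le1$. For a small constant $c_0$, the ellipsoids $\{|\theta-\theta_i|_{\theta_i}<c_0\eta\}$ are disjoint. Indeed, if two of them meet, then $\sqrt n|\theta_i-\theta_j|\le2c_0$, and (16) gives $d_n(\theta_i,\theta_j)\le Cc_0\eta$. Each ellipsoid has volume at least $c\eta^Kn^{-q}$, and all lie in a fixed bounded set. A maximal separated set therefore proves (a).

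For (b), take a maximal subset of $\Theta_0$ with pairwise $d_n\ge t$. The ellipsoids $\{|\theta-\theta_i|_{\theta_i}<t\}$ cover $\Theta_0$ and have volume at most $Ct^Kn^{-q}$. This gives the bound on $N$. If $d_n(\theta_i,\theta_j)\le s$, then (16) places the small ellipsoid of $\theta_j$, with $\eta=1$, inside $\{|\theta-\theta_i|_{\theta_i}\le Cs\}$. Comparing volumes gives the bound $Cs^K$. ∎

*Proof of Lemma 4.* Put $\Delta=\theta'-\theta$, $a=|\Delta|$ and $b=\|M_\theta\Delta\|_2$. Let $\mathcal E(X)=\operatorname{Tr}_BV_{\theta'}XV_\theta^\dagger$. By Uhlmann's theorem, the fidelity in question is
$$F=\Big\|\int\mathcal E(\rho)^{\otimes\ell}\pi(\rho)\,d\rho\Big\|_1 .$$
Likewise, $\|\mathcal E(\rho)\|_1$ is the fidelity of the two outputs for a single use on a purification of $\rho$. For $\rho\ge I/2d$, these outputs have trace distance at least $ca$ by Assumption 1. Hence $\|\mathcal E(\rho)\|_1\le1-ca^2$, and
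$$F\le e^{-c\ell a^2}.\tag{17}$$

For a second bound, suppose that $b>0$, and put $\delta=M_\theta\Delta/b$. Since $\delta\perp\mathcal K_\theta$,
$$\operatorname{Tr}_BV_\theta\delta V_\theta^\dagger=0,\qquad\operatorname{Tr}\delta=0,\qquad\operatorname{Tr}\delta H_\theta(\Delta)=b .$$
Fix $\rho\ge I/2d$, with a purification $\psi\in A\otimes R$, $R\cong A$. There is a Hermitian $Z$ on $R$ with $\|Z\|\le2d$ and $\operatorname{Tr}_R(Z[\psi])=\delta$. Put $\alpha=V_\theta\psi$ and $\alpha'=V_{\theta'}\psi$, so that $\|\alpha'-\alpha\|\le Ca$.

Let $\Pi$ be the projection onto the support of $\operatorname{Tr}_E[\alpha]$. The identity $\operatorname{Tr}_{BR}|\alpha\rangle\langle Z\alpha|=\operatorname{Tr}_BV_\theta\delta V_\theta^\dagger=0$ says that $\Pi Z\alpha=0$. Hence the operator $Y=Z(I-\Pi)$ on $BR$ satisfies $Y\alpha=0$ and $Y^\dagger\alpha=Z\alpha$. It follows that
$$\mathcal E(\rho)=\operatorname{Tr}_{BR}|\alpha'\rangle\langle\alpha|,\qquad\mathcal E(\delta)=\operatorname{Tr}_{BR}\big(Y|\alpha'\rangle\langle\alpha|\big).$$
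With $Y_k$ acting on the $k$th copy, the derivative in $\rho$ along $\delta$ is therefore
$$\partial_\delta\,\mathcal E(\rho)^{\otimes\ell}=\operatorname{Tr}_{(BR)^\ell}\Big(\sum_kY_k\,(|\alpha'\rangle\langle\alpha|)^{\otimes\ell}\Big).$$

Let $y=\langle\alpha'|Y\alpha'\rangle$. Using $Y\alpha=0$, we find
$$y=\langle Z\alpha|\alpha'\rangle+\langle\alpha'-\alpha|Y(\alpha'-\alpha)\rangle=\operatorname{Tr}(\delta V_\theta^\dagger V_{\theta'})+O(a^2)=-ib+O(a^2).$$
The vectors $(Y_k-y)\alpha'^{\otimes\ell}$ are mutually orthogonal, and each has norm at most $\|Y\alpha'\|=\|Y(\alpha'-\alpha)\|\le Ca$. Consequently,
$$\big\|\partial_\delta\,\mathcal E(\rho)^{\otimes\ell}+i\ell b\,\mathcal E(\rho)^{\otimes\ell}\big\|_1\le C(\sqrt\ell\,a+\ell a^2).$$
Integrate against $\pi$, and move $\partial_\delta$ onto $\pi$. Since $\|\mathcal E(\rho)\|_1\le1$, the term with the derivative has trace norm at most $\int|\partial_\delta\pi|\le C$. We obtain
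$$\ell b\,F\le C(1+\ell a^2).\tag{18}$$

Put $t^2=\ell a^2+\ell^2b^2$. We may assume that $t\ge2$. If $\ell a^2\ge\sqrt t$, then (17) gives $F\le Ct^{-1/2}$. Otherwise $\ell b\ge t/2$, and (18) gives the same bound. Exchanging $\theta$ and $\theta'$ completes the proof. ∎

*Proof of Lemma 5.* Write $\psi=\psi_\theta$. Let $\mathcal L$ be the real space of vectors $Y\psi$, where $Y$ is Hermitian on $B$ and $\operatorname{Tr}\rho_\theta Y=0$.

We first find its orthogonal complement for the inner product $\operatorname{Re}\langle\cdot|\cdot\rangle$. View $\psi$ as a matrix, which has full column rank by Assumption 3. A matrix $x$ is orthogonal to $Y\psi$ for all Hermitian $Y$ exactly when $x\psi^\dagger+\psi x^\dagger=0$. This holds exactly when $x=\psi k$ with $k$ anti-Hermitian. Thus
$$\mathcal L^\perp=\mathbb R\psi+\{ih\psi:\ h\text{ Hermitian on }E\}.\tag{19}$$
In particular, $\mathcal L$ has constant dimension and varies continuously.

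Let $L$ have columns $2\partial_k\psi$, and let $X$ have columns $Y_j\psi$. Then (9) reads
$$v=\max\{|\det\operatorname{Re}X^\dagger L|:\ X\in\mathcal L^K,\ \|X\|\le1\}.$$
So $v$ is continuous. It is positive because the $\partial_k\rho_\theta$ are linearly independent.

At $\theta_0$, let $X$ be the maximizer, so that $D=\operatorname{Re}X^\dagger L$. Differentiate the determinant along the segment from $X$ to another feasible $X'$. This gives
$$\operatorname{Re}\operatorname{Tr}X'^\dagger LD^{-1}\le K,$$
with equality at $X'=X$. By the Hahn–Banach theorem, there is a matrix $L'$ with $\|L'\|_1=K$ such that the columns of $L'-LD^{-1}$ lie in $\mathcal L^\perp$.

Projecting the columns of $L'$ onto $\psi^\perp$ preserves both properties. Indeed, it changes them by multiples of $\psi$, it cannot increase the trace norm, and $\|L'\|_1\ge\operatorname{Re}\operatorname{Tr}X^\dagger L'=K$. Since $\langle\psi|\partial_k\psi\rangle$ is imaginary, (19) shows that the projected columns have the form $\zeta_j$ in the statement.

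We now have $\operatorname{Re}X^\dagger L'=I$ and $\operatorname{Re}\operatorname{Tr}X^\dagger L'=\|L'\|_1$, with $\|X\|\le1$. In the polar decomposition $L'=U|L'|$, this equality forces $X^\dagger U$ to fix every eigenvector of $|L'|$ with nonzero eigenvalue. Hence $X^\dagger L'=|L'|$, and $\operatorname{Re}|L'|=I$. Therefore $|L'|=I+i\Lambda\ge0$ with $\Lambda$ real and antisymmetric, and the Gram matrix is $|L'|^2$. ∎

*Proof of Lemma 6.* The kernel
$$(2\pi)^{K/4}\alpha_u(x)=e^{-|x|^2/4}\,e^{-|u|^2/4}\exp\big(\tfrac12x^T(I+i\Lambda)u\big)$$
is positive semidefinite by the Schur product theorem, and it equals one on the diagonal. It is therefore $\langle\gamma_x|\gamma_u\rangle$ for a continuous family of unit vectors $\gamma_x$.

Let $Q=[0,\lambda]^K$ and $Q^+=[-\sqrt\lambda,\lambda+\sqrt\lambda]^K$. Define an operator $\mathcal A$ into $L^2(\mathbb R^K)$ by
$$(\mathcal A\gamma)(x)=(2\pi)^{-K/4}1_{Q^+}(x)\langle\gamma_x|\gamma\rangle.$$
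Then $1_{Q^+}\alpha_u=\mathcal A\gamma_u$, so $[1_{Q^+}\alpha_u]\le\mathcal A\mathcal A^\dagger$. Moreover,
$$\operatorname{Tr}\mathcal A\mathcal A^\dagger=(2\pi)^{-K/2}\operatorname{vol}Q^+=(1+o(1))(2\pi)^{-K/2}\lambda^K.$$

For $u\in[-2,\lambda+2]^K$, the remainder $(1-1_{Q^+})\alpha_u$ and its $u$-derivatives up to order $K+1$ have norm at most $C\lambda^Ce^{-c\lambda}$. Apply Lemma 1(a) on $O(\lambda^K)$ unit cubes and use subadditivity. This shows that $\nu_Q$ of the remainder tends to zero, and the triangle inequality finishes the proof. ∎

*Proof of Lemma 7.* For $x\in\mathcal X$, choose measurably a state $\rho_x$ representing $x$ in (12), with a purification $\psi_x\in A\otimes R$. The differences of these states are orthogonal to $\mathcal K_{\theta_0}$. Hence all the vectors $V_{\theta_0}\psi_x$ have the same marginal on $E$. We can thus choose unitaries $U_x$ on $BR$, measurably, such that $U_xV_{\theta_0}\psi_x=\alpha$ does not depend on $x$.

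Use the probe
$$\kappa(\theta_0)^{-1/2}\int_{\mathcal X}|x\rangle\otimes\psi_x^{\otimes\ell}\,dx,$$
whose first register is $L^2(\mathbb R^K)$. Its Schmidt rank across the channel inputs is at most $d^\ell$, so a finite-dimensional reference suffices. After the channels, apply $U_x^{\otimes\ell}$ controlled by $x$. Uniformly in $x$,
$$\langle\alpha|U_xV_\theta\psi_x\rangle=\operatorname{Tr}\rho_xV_{\theta_0}^\dagger V_\theta=e^{-ix\cdot\Delta}+O(|\Delta|^2).$$
The $\ell$th power of this number is $e^{-i\ell x\cdot\Delta}+O(\ell|\Delta|^2)$. The resulting vector is therefore within $C\sqrt\ell|\Delta|$ of
$$\kappa(\theta_0)^{-1/2}\int_{\mathcal X}e^{-i\ell x\cdot\Delta}|x\rangle\,dx\otimes\alpha^{\otimes\ell}.$$
Measuring the variable conjugate to $x$ gives the stated law.

The sets $\mathcal X$ are convex and uniformly bounded, with volumes bounded below. By Blaschke's selection theorem, their normalized indicators form a precompact set in $L^2$. So do their Fourier transforms, which gives uniform tightness. The lower bound on $p_{\theta_0}$ follows from $|e^{ix\cdot y}-1|\le C|y|$. ∎

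## VI. Application to Dephasing with an Unknown Axis

In this section we apply the results to a family which has directions of both kinds. Consider the qubit channels
$$\mathcal N(\rho)=U\big((1-p)\rho+p\,\sigma_a\rho\,\sigma_a\big)U^\dagger .$$
Here $0<p<1/2$, $U\in SU(2)$, and $\sigma_a$ is the Pauli operator along a unit vector $a$. Let $\Theta$ be a small coordinate ball in the space of $(p,a,U)$, so that $K=6$.

The Bloch matrix is a rotation times a positive matrix with eigenvalues $1,\,1-2p,\,1-2p$. Its polar decomposition recovers the parameters smoothly, which gives Assumption 1. The Kraus operators are $\sqrt{1-p}\,U$ and $\sqrt p\,U\sigma_a$. Thus $\mathcal K=\operatorname{span}\{I,\sigma_a\}$, and Assumption 2 holds.

For $b\perp a$, the variation $U\mapsto Ue^{-it\sigma_b}$ has Hamiltonian
$$(1-p)\sigma_b+p\,\sigma_a\sigma_b\sigma_a=(1-2p)\sigma_b .$$
These operators span $\mathcal K^\perp$, so $m=2$.

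**Corollary 3.** *For this family, the minimax regret, the largest Holevo information and the communication cost at any fixed error in $(0,2)$ are all $4\log n+O(1)$.*

For comparison, the lower bound of [5] gives a coefficient of at most $3$, since $p$ cannot be estimated with mean squared error of smaller order than $1/n$. The achievability theorem of [5] does not apply, because the support of the Choi operator varies. A uniform grid of mesh $1/n$ would cost $6\log n$.

Theorem 3 applies near the origin when $p$ and $a=(0,0,1)$ are known and $U=\exp(-i\theta_1\sigma_x-i\theta_2\sigma_y)$. At $\theta=0$, the sets (12) are horizontal sections of the Bloch ball, scaled by $1-2p$. Hence $\kappa(0)=\pi(1-2p)^2$.

## VII. Concluding Remarks

Under Assumptions 1 and 2, we have determined the minimax regret and the communication cost of a family of channels up to a bounded term. Each standard direction contributes $\frac12\log n$, and each Heisenberg direction contributes $\log n$. Adaptivity and indefinite causal order can change the regret only by a bounded amount.

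Theorems 2 and 3 give the constant term for families of states and for families that are Heisenberg limited in every direction. We have not determined this constant for other channel families, or for parallel strategies in the setting of Theorem 3. Families whose Kraus span changes dimension also remain to be studied.
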